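\documentclass[a4paper,11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NW}{\mathrm{NW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}

\title{Cut First, Serve Later:\\ Nash Welfare with Connected Pieces Below Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

``Good fences make good neighbors.''
\begin{flushright}
\textit{Robert Frost, Mending Wall} \qquad\qquad\qquad
\end{flushright}

\begin{abstract}
We study how to give each of $n$ players one interval of a cake so as to maximize Nash welfare, the geometric mean of their utilities. The problem is APX-hard, and the best known polynomial-time approximation ratio was $3+o(1)$. Even exactly envy-free divisions, which are hard to compute, guarantee a ratio of only $2-o(1)$. We give a deterministic polynomial-time $1.99$-approximation. The algorithm uses a linear program to place the cuts, and only then matches the players to the pieces. The same method gives a $3$-approximation for indivisible items on a path.
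\end{abstract}

\section{Introduction}

In {\em cake cutting}, a divisible resource is shared among players who value its parts differently. When the resource is a stretch of time or of coastline, each player needs her share in one piece. A common measure of the quality of a division is its {\em Nash welfare}, the geometric mean of the players' utilities. It rewards a large total, and it vanishes if anyone is left with nothing.

Suppose that Dana and Eli share a telescope for one night, and that each gets one uninterrupted session. Dana cares equally about the hours 8--9 and 11--12. Eli cares equally about the hours 10--11 and 1--2. If they switch at midnight, Dana gets everything she wants and Eli gets half. If they switch at eleven, both get half. With two players we can try every switching time in both orders. With $n$ players there are $n!$ orders, and the problem becomes APX-hard~\cite{ABKR19}. How close to the optimum can an efficient algorithm come?

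The known answer goes through {\em envy-freeness}, the requirement that nobody prefer another player's piece. Arunachaleswaran, Barman, Kumar and Rathi~\cite{ABKR19} gave an algorithm that keeps envy small, and showed that it approximates Nash welfare within $3+o(1)$. This route cannot lead to a constant below $2$: there are instances in which every envy-free division of the whole cake is a factor of $2^{1-2/n}$ from the optimum (see below).

We take a different route. We first solve a relaxation in which each player spreads one unit of weight over the intervals she might receive. From its solution we build a single measure on the cake, which records where the players expect to collect their utility. We cut the cake according to this measure, and assign the pieces by a matching. Our results are as follows.
\begin{itemize}

\item Cutting the cake into $n$ pieces of equal measure gives a $2$-approximation (Theorem~\ref{thm:two}).

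\item Cutting it into pieces that are alternately a little smaller and a little larger gives a $1.99$-approximation (Theorem~\ref{thm:main}). For large $n$, this is a better worst-case guarantee than that of the best envy-free division.

\item For indivisible items on a path, where each player must get a contiguous block, the method gives a $3$-approximation (Theorem~\ref{thm:path}). We are not aware of an earlier constant factor for this problem.

\end{itemize}
All three algorithms are deterministic and run in polynomial time. They show that neither $3$ nor $2$ is the approximation threshold for the cake. We do not determine that threshold.

\paragraph{Related work.}
Connected divisions giving every player at least $1/n$ always exist~\cite{DS61}, and so do connected envy-free divisions~\cite{Str80}. Finding the latter is PPAD-complete~\cite{KRS26}; see~\cite{ABKR19,BK23} for approximations. Aumann, Dombb and Hassidim~\cite{ADH13} studied the computation of connected divisions with high utilitarian or egalitarian welfare. Contiguous allocations of items on a path are studied in~\cite{Suk19,KRS24}.

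The work closest to ours is~\cite{ABKR19}. Besides the ratio $3+o(1)$ and the hardness result, it shows that a complete division whose envy is bounded by a factor $\alpha$ approximates Nash welfare within $2\alpha$. For $\alpha=1$ this is asymptotically tight. Indeed, Arzi, Aumann and Dombb~\cite[Section~5]{AAD11} give, for each $n>2$, an instance and a partial division in which $n-2$ players get twice what they get in any complete envy-free division, and the other two get no less. Barman and Rathi~\cite{BR20} gave an FPTAS for Nash welfare when the densities have monotone likelihood ratios. Without connectivity, constant factors for indivisible items are known~\cite{CG15,BKV18}, but those algorithms do not produce contiguous bundles.

Several of our tools come from earlier work. Bounding welfare by counting the cuts that fall inside the pieces of another division is a technique of Aumann and Dombb~\cite{AD10}, also used in~\cite{AAD11,ABKR19}; we apply it to a fractional division. Our relaxation is the interval-packing program used in scheduling~\cite{BGNS01}, with a logarithmic objective as in the configuration program of Feng and Li~\cite{FL24}. Rounding by forming slots of unit weight and matching to them goes back to Shmoys and Tardos~\cite{ST93}. Partitioning a time line before rounding appears in~\cite{COR06}, and randomly shifted partitions appear in~\cite{HM85}. What we add is the measure that places the cuts, the entropy bound on the loss, and the use of unequal pieces.

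\section{Definitions and Preliminaries}

The cake is $[0,1]$, and there are $n\geq 2$ players. Player $i$ has a nonatomic probability measure $v_i$ on the cake. We access it through the Robertson--Webb queries~\cite{RW98}: we may ask for the value of an interval, or for the leftmost point at which a prefix reaches a given value. Answers are rational, and running times are polynomial in $n$ and in the length of the answers. This covers explicitly given piecewise-constant densities.

A \emph{division} $X=(X_1,\ldots,X_n)$ consists of disjoint open intervals, and $X_i$ goes to player $i$. It is \emph{complete} if the closures of these intervals cover the cake. Any division can be made complete, without harming anyone, by attaching each unallocated interval to a neighboring piece.

\begin{definition}
The \emph{Nash welfare} of a division $X$ is $\NW(X)=\big(\prod_i v_i(X_i)\big)^{1/n}$. Its maximum over all divisions is denoted by $\OPT$. A division is an \emph{$\alpha$-approximation} if $\NW(X)\geq \OPT/\alpha$.
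\end{definition}

The maximum exists by continuity and compactness, and $\OPT\geq 1/n$ by~\cite{DS61}.

Logarithms are natural. For a probability vector $s$, let $H(s)=\sum_k s_k\log(1/s_k)$ be its entropy. If $s$ has at most $r$ nonzero entries then $H(s)\leq\log r$. We write $h(s)=H(s,1-s)$ for $s\in[0,1]$. Since $h''\leq -4$ and $h'(1/2)=0$,
\begin{equation}\label{eq:pinsker}
h(\tfrac12-u)\leq \log 2-2u^2 \;.
\end{equation}

We begin with a routine reduction to a finite problem.

\begin{proposition}\label{pro:grid}
Let $0<\epsilon\leq 1/4$. In time polynomial in the input and in $1/\epsilon$, one can find a finite grid $G\subseteq[0,1]$ containing $0$ and $1$, and valuations $\tilde v_i$ of constant density between consecutive grid points, with the following properties.
\begin{enumerate}
\item Some division with all endpoints in $G$ has Nash welfare at least $(1-\epsilon)\OPT$ under $\tilde v$.
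\item A division with Nash welfare $w\geq \frac{1}{10n}$ under $\tilde v$ can be turned, in polynomial time, into a complete division with Nash welfare at least $(1-\epsilon)w$ under $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a complete division with positive Nash welfare, in which some player $i$ has utility less than $\frac{1}{5n}$. She values the piece of some other player $j$ at $\frac1n$ or more. Let $j$ cut this piece into two intervals of equal value to $j$, and let $i$ choose one of them in place of her old piece. Then complete the division again. The utility of $i$ grows by a factor greater than $\frac52$, and $j$ keeps at least half of hers. So the product of the utilities grows by a factor greater than $\frac54$. Call this step a \emph{repair}. It shows that in a complete optimal division everyone has utility at least $\frac{1}{5n}$.

Let $\eta=1/\lceil 10n/\epsilon\rceil$, so that $2\eta\leq\frac{\epsilon}{5n}$. Each player marks points at which her prefix value reaches $\eta,2\eta,\ldots$, and $G$ consists of these points, $0$ and $1$. Every grid segment is worth at most $\eta$ to every player. Let $\tilde v_i$ give each segment the same value as $v_i$, spread uniformly. Then $v_i$ and $\tilde v_i$ agree on intervals with endpoints in $G$, and differ by at most $2\eta$ on any interval.

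For the first property, shrink the pieces of a complete optimal division to the grid. Each player loses at most $2\eta$, which is at most an $\epsilon$ fraction of her utility.

For the second, complete the given division and apply repairs, with respect to $\tilde v$, as long as possible. The product of the utilities starts at $(10n)^{-n}$ or more and never exceeds $1$, so there are $O(n\log n)$ repairs. Each one multiplies a common denominator of the cut points by a fixed integer of polynomial length, so the numbers stay polynomial in size. At the end $\tilde v_i(X_i)\geq\frac{1}{5n}$ for all $i$, and hence $v_i(X_i)\geq \tilde v_i(X_i)-2\eta\geq(1-\epsilon)\tilde v_i(X_i)$.
\end{proof}

From now on we work with the valuations $\tilde v_i$, and drop the tilde. The symbol $\OPT$ still refers to the original instance.

A \emph{claim} is a pair $t=(i_t,I_t)$, where $i_t$ is a player and $I_t=(a_t,b_t)$ is an interval with endpoints in $G$ and $v_{i_t}(I_t)>0$. We give each claim a \emph{weight} $x_t\geq 0$, and consider the linear program
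\begin{align*}
\text{maximize}\quad & L(x)=\sum_t x_t\log v_{i_t}(I_t) \\
\text{subject to}\quad & \sum_{t:\,i_t=i}x_t=1 && \text{for every player } i, \\
& \sum_{t:\,e\subseteq I_t}x_t\leq 1 && \text{for every open grid segment } e.
\end{align*}
The division in the first part of Proposition~\ref{pro:grid} is a feasible solution. Rounding the logarithms down by at most $\epsilon$ and solving the program, we obtain a rational feasible $x$ with
\begin{equation}\label{eq:lp}
L(x)\geq n\log\big((1-\epsilon)\OPT\big)-\epsilon n \;.
\end{equation}
We fix this $x$ and ignore claims of weight zero. Note that $\sum_t x_t=n$.

\begin{definition}
The \emph{share} of a claim $t$ in a set $J$ is $\nu_t(J)=v_{i_t}(J\cap I_t)/v_{i_t}(I_t)$. The \emph{demand measure} is $\mu=\sum_t x_t\nu_t$.
\end{definition}

Each $\nu_t$ is a probability measure on $I_t$. So $\mu$ has total mass $n$, and its density is piecewise constant.

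We describe cuts on the scale of $\mu$. Let $\Phi(y)=\mu([0,y])$. A \emph{mark} is a number $m\in(0,n)$; it stands for a cut at the leftmost $y$ with $\Phi(y)=m$. A finite set of marks divides the cake into intervals, which we call \emph{cells}. The \emph{span} of a claim $t$ is the open interval $(\Phi(a_t),\Phi(b_t))$. Its length is $\ell_t=\mu(I_t)\geq x_t>0$. A mark \emph{crosses} a claim if it lies in its span.

\begin{proposition}\label{pro:cross}
\leavevmode
\begin{enumerate}
\item The claims crossed by any one mark have total weight at most $1$.
\item If $j$ marks cross $t$, then $\nu_t$ is carried by the $j+1$ consecutive cells whose ranges under $\Phi$ overlap the span of $t$.
\item $\sum_t x_t\ell_t\leq n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every claim whose open interval contains a point $y$ contains the grid segment immediately to the right of $y$. Hence $\sum_t x_t\mathbf{1}_{I_t}(y)\leq 1$ for all $y$. If a mark crosses $t$, the corresponding cut lies in $I_t$, which gives the first part. Integrating the same inequality against $\mu$ gives the third. For the second part, any other cell $C$ has $\mu(C\cap I_t)=0$, and $x_t\nu_t\leq\mu$.
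\end{proof}

\section{Equal Cells}

\begin{theorem}\label{thm:two}
A complete connected division that is a $2$-approximation for Nash welfare can be found in deterministic polynomial time.
\end{theorem}

The algorithm cuts the cake into $n$ cells of demand $1$ each, and matches the players to the cells. To see that a good matching exists, we send each claim to a random cell, with probability equal to its share there. Every cell then receives weight exactly $1$, and the expected loss of a claim is the entropy of its shares. Since each cut crosses weight at most $1$, an average claim is spread over fewer than two cells.

We state the matching step in a more general form, which lets two players share a cell. This will be needed in the next section.

\begin{definition}
Let $C_1,\ldots,C_r$ be cells, and write $s_{tk}=\nu_t(C_k)$. A \emph{plan} gives each claim $t$ a probability vector $(p_{tk})_k$, with $p_{tk}=0$ whenever $s_{tk}=0$. The \emph{load} of $C_k$ is $\lambda_k=\sum_t x_tp_{tk}$, and we require $\lambda_k\leq 2$. The \emph{cost} of the plan is
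\begin{equation*}
\cost(p)=\sum_t x_t\sum_k p_{tk}\log\frac{1}{s_{tk}}\;+\;2\log 2\cdot\sum_k(\lambda_k-1)^+ \;.
\end{equation*}
\end{definition}

\begin{lemma}\label{lem:match}
Given cells that admit a plan, one can compute in polynomial time a division $X$ such that, for every plan $p$ on these cells,
\begin{equation*}
\sum_i\log v_i(X_i)\geq L(x)-\cost(p)-\epsilon n \;.
\end{equation*}
\end{lemma}

\begin{proof}
Give each cell two \emph{seats}. If $v_i(C_k)>0$, join player $i$ to the first seat of $C_k$ by an edge of weight $\log v_i(C_k)$, and to the second by an edge of weight $\log v_i(C_k)-2\log 2$.

A plan $p$ defines a fractional matching. Player $i$ sends the amount $\sum_{t:\,i_t=i}x_tp_{tk}$ to $C_k$, and splits it between the two seats in the proportion $\min(\lambda_k,1):(\lambda_k-1)^+$. Every player sends a total of $1$, and every seat receives at most $1$. Since $v_{i_t}(C_k)\geq s_{tk}\,v_{i_t}(I_t)$, the weight of this fractional matching is at least $L(x)-\cost(p)$.

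The bipartite matching polytope is integral, so some matching that covers all players has at least this weight. Working with weights rounded down by at most $\epsilon$, we find one within $\epsilon n$ of the maximum.

A player who is alone in a cell gets the whole cell. Two players in one cell divide it by cut-and-choose, and each gets at least half of her value for it. Together they lose at most $2\log 2$, which was already deducted at the second seat. So $\sum_i\log v_i(X_i)$ is at least the weight of the matching.
\end{proof}

\begin{lemma}\label{lem:ratio}
Suppose we can find cells that admit a plan of cost at most $\beta n$, where $\beta\leq\log 2$. Then we can find a complete division approximating the original instance within $e^{\beta+2\epsilon}/(1-\epsilon)^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:match} and~\eqref{eq:lp}, we obtain Nash welfare at least $(1-\epsilon)e^{-\beta-2\epsilon}\OPT$ in the discretized instance. This is at least $\frac{1}{10n}$, because $\epsilon\leq\frac14$ and $\OPT\geq\frac1n$. Apply the second part of Proposition~\ref{pro:grid}.
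\end{proof}

\begin{lemma}\label{lem:equal}
The cells defined by the marks $1,2,\ldots,n-1$ admit a plan of cost at most $n\log(2-\frac1n)$.
\end{lemma}

\begin{proof}
Take $p_{tk}=s_{tk}$. Then $\lambda_k=\mu(C_k)=1$ for every $k$, so the cost is $\sum_t x_tH(s_t)$. Let $j_t$ be the number of marks crossing $t$. By Proposition~\ref{pro:cross}, $H(s_t)\leq\log(1+j_t)$ and $\sum_t x_tj_t\leq n-1$. By concavity,
\begin{equation*}
\cost(p)\leq n\log\Big(1+\frac1n\sum_t x_tj_t\Big)\leq n\log\Big(2-\frac1n\Big) \;. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $\epsilon=\frac{1}{12n}$. Since $(1-\epsilon)^{-1}\leq e^{2\epsilon}$, Lemmas~\ref{lem:ratio} and~\ref{lem:equal} give the ratio $(2-\frac1n)e^{6\epsilon}=2(1-\frac{1}{2n})e^{1/(2n)}\leq 2$.
\end{proof}

\section{Unequal Cells}

\begin{theorem}\label{thm:main}
A complete connected division that is a $1.99$-approximation for Nash welfare can be found in deterministic polynomial time.
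\end{theorem}

We first explain the idea on an idealized case, which the proof does not rely on. Suppose that every span has length $1$, and that every claim has half of its value at each end. Wherever we place equal cells, every claim is cut in half, and we lose a factor of $2$.

Now let the cells have demand $1-2\delta$ and $1+2\delta$ alternately. About a $\delta$ fraction of the claims fit inside a wide cell, and lose nothing. Another $\delta$ fraction reach across a narrow cell and are cut twice, but they still keep half of their value. This is a net gain. The price is that the wide cells receive too much weight. However, a claim that is cut in half does equally well on either side, so such claims can carry the excess to the narrow cells.

For general claims we use the same rule. Claims whose shares are roughly balanced help to move the excess. The other claims have low entropy, and this saving pays for the excess that they leave behind.

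We now give the construction. Let
\begin{equation*}
\delta=\frac{1}{30} \;.
\end{equation*}
For an \emph{offset} $\theta\in[0,2)$, divide the real line into the \emph{narrow} intervals $(\theta+2k,\;\theta+2k+1-2\delta)$ and the \emph{wide} intervals $(\theta+2k+1-2\delta,\;\theta+2k+2)$, for $k\in\mathbb{Z}$. The endpoints that lie in $(0,n)$ are our marks. The resulting cells are alternately narrow and wide. Their demands are $1-2\delta$ and $1+2\delta$, except that the first and last cells may have less. Since $n\geq2$, every cell is bounded by at least one mark.

Let $N_t$ and $W_t$ be the numbers of narrow and wide intervals that meet the span of $t$. Then $|N_t-W_t|\leq1$, and $\nu_t$ is carried by the corresponding $N_t+W_t$ cells.

To define the plan, start from $p_{tk}=s_{tk}$. A \emph{transfer} by a claim across a mark moves probability $\delta$ from the wide cell at that mark to the narrow one. Transfers are made in two cases only.
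\begin{enumerate}
\renewcommand{\theenumi}{(T\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item If $(N_t,W_t)=(1,1)$ and both shares are at least $\frac13$, then $t$ makes a transfer across the mark that crosses it. \label{t1}
\item If $(N_t,W_t)=(1,2)$ and all three shares are at least $\frac15$, then $t$ makes a transfer across each of the two marks that cross it. \label{t2}
\end{enumerate}
All the shares involved exceed $\delta$, so each $p_t$ remains a probability vector supported on cells of positive share. Let $r_t\in\{0,1,2\}$ be the number of transfers made by $t$. Let $M$ be the number of marks. Let $E\in\{0,1,2\}$ count how many of the first and last cells are wide and have demand greater than $1+\delta$.

\begin{lemma}\label{lem:load}
All loads are at most $2$, and
\begin{equation*}
\sum_k(\lambda_k-1)^+\leq\delta(M+E)-\delta\sum_t x_tr_t \;.
\end{equation*}
\end{lemma}

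\begin{proof}
Before the transfers, the load of a cell equals its demand. Let $\tau_m$ be the total weight of the claims that make a transfer across the mark $m$. All of them are crossed by $m$, so $\tau_m\leq1$ by Proposition~\ref{pro:cross}.

A narrow cell has at most two marks, so its load is at most $(1-2\delta)+2\delta=1$. The load of a wide cell is at most $1+2\delta$. If a wide cell lies between two marks $m$ and $m'$, then
\begin{equation*}
\lambda_k-1=\delta(1-\tau_m)+\delta(1-\tau_{m'})\geq 0 \;.
\end{equation*}
If it is the first or last cell, with a single mark $m$, then
\begin{equation*}
\lambda_k-1=\delta(1-\tau_m)+\big(\mu(C_k)-1-\delta\big) \;.
\end{equation*}
The last term is at most $\delta$, and is positive only if the cell is counted by $E$.

Each mark bounds exactly one wide cell. Summing over the wide cells gives $\sum_k(\lambda_k-1)^+\leq\delta\sum_m(1-\tau_m)+\delta E$. Finally, $\sum_m\tau_m=\sum_t x_tr_t$.
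\end{proof}

We credit each claim for the excess that it removes. Define its \emph{charge} as
\begin{equation*}
c_t=\sum_k p_{tk}\log\frac{1}{s_{tk}}\;-\;2\delta\log 2\cdot r_t \;.
\end{equation*}
By Lemma~\ref{lem:load},
\begin{equation}\label{eq:cost}
\cost(p)\leq\sum_t x_tc_t+2\delta\log 2\cdot(M+E) \;.
\end{equation}
The next lemma bounds the charge by a linear function of $N_t$ and $W_t$, however the value of the claim is distributed.

\begin{lemma}\label{lem:charge}
Let $A=0.6494$ and $B=0.4056$. Every claim satisfies $c_t\leq A\,N_t+B\,(W_t-1)$.
\end{lemma}

\begin{proof}
A claim that makes no transfer has $c_t=H(s_t)$. We go over the possible values of $(N_t,W_t)$.

\paragraph{One cell.}
Here $c_t=0$. The bound is $0$ for $(0,1)$, and $A-B>0$ for $(1,0)$.

\paragraph{One narrow and one wide cell.}
We must show that $c_t\leq A$. Let $s$ be the share in the narrow cell. If there is no transfer, then $s\notin[\frac13,\frac23]$, so $c_t\leq h(\frac13)<0.637$. Otherwise~\ref{t1} applies, and
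\begin{equation*}
c_t=h(s)+\delta\log\frac{1-s}{s}-2\delta\log 2 \;.
\end{equation*}
For $s\geq\frac12$ this is at most $(1-2\delta)\log 2<0.647$.

In the remaining case $s=\frac12-u$ with $0\leq u\leq\frac16$. The function $\log\frac{1+2u}{1-2u}$ is convex on this range, and takes the values $0$ and $\log 2$ at its ends. It is therefore at most $6u\log 2$. Using~\eqref{eq:pinsker},
\begin{align*}
c_t&\leq(1-2\delta)\log 2+6\delta u\log 2-2u^2 \\
&\leq(1-2\delta)\log 2+\tfrac92\,\delta^2\log^2 2<0.64694+0.00241<A \;.
\end{align*}

\paragraph{A narrow cell between two wide ones.}
We must show that $c_t\leq A+B=1.055$. If there is no transfer, then some share $q$ is less than $\frac15$. The entropy is at most $h(q)+(1-q)\log 2$, which increases on $[0,\frac13]$. Thus
\begin{equation*}
c_t\leq H(\tfrac15,\tfrac25,\tfrac25)=\log 5-\tfrac45\log 2<1.055 \;.
\end{equation*}
Otherwise~\ref{t2} applies. Let $s\geq\frac15$ be the share in the narrow cell, and let $s',s''$ be the other two. Then $s's''\leq(\frac{1-s}{2})^2\leq4s^2$, and so
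\begin{equation*}
c_t=H(s',s,s'')+\delta\log\frac{s's''}{s^2}-4\delta\log 2\leq\log 3-2\delta\log 2<1.053 \;.
\end{equation*}

\paragraph{All other cases.}
There is no transfer, so $c_t\leq\log(N_t+W_t)$. For $(2,1)$ we have $\log 3<2A$. Otherwise $N_t,W_t\geq2$. At $(2,2)$ we have $\log 4<2A+B$. Each further cell increases the logarithm by at most $\log\frac54<0.224$, and increases the bound by at least $B$.
\end{proof}

It remains to choose the offset.

\begin{lemma}\label{lem:offset}
Let $n\geq50$. One can find, in polynomial time, an offset whose cells admit a plan of cost at most $0.6876\,n$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cost} and Lemma~\ref{lem:charge}, the cost of our plan is at most
\begin{equation*}
F(\theta)=\sum_t x_t\big(A\,N_t+B\,(W_t-1)\big)+2\delta\log 2\cdot(M+E) \;.
\end{equation*}
Choose $\theta$ uniformly from $[0,2)$. The left endpoints of the narrow intervals then form a uniformly shifted copy of $2\mathbb{Z}$, and so do those of the wide intervals. An interval of length $w$ meets the span of $t$ exactly when its left endpoint lies in a certain interval of length $\ell_t+w$. Hence
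\begin{equation*}
\mathbb{E}[N_t]=\frac{\ell_t+1-2\delta}{2}\;,\qquad \mathbb{E}[W_t]=\frac{\ell_t+1+2\delta}{2}\;,\qquad \mathbb{E}[M]=n \;.
\end{equation*}
The first cell is counted by $E$ exactly when a wide interval ends in $(1+\delta,1+2\delta]$, which has probability $\delta/2$. The last cell is symmetric, so $\mathbb{E}[E]=\delta$.

Now use $\sum_t x_t=n$ and $\sum_t x_t\ell_t\leq n$. For $n\geq 50$,
\begin{align*}
\frac{\mathbb{E}[F]}{n}&\leq A(1-\delta)+B\delta+2\delta\log 2\cdot\Big(1+\frac{\delta}{n}\Big) \\
&<0.62776+0.01352+0.04621+0.00004<0.68754 \;.
\end{align*}

The function $F$ is piecewise constant. It can change only when an endpoint of a narrow or wide interval passes through $1+\delta$, through $n-1-\delta$, or through $\Phi(g)$ for a grid point $g$. This gives $O(|G|)$ breakpoints in $[0,2)$, all of them rational and computable. We take one offset from the interior of each of the resulting intervals. At least one has $F(\theta)<0.68754\,n$, and evaluating $F$ to within $10^{-5}n$ finds an offset with $F(\theta)\leq 0.6876\,n$.
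\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\epsilon=10^{-4}$. If $n\geq50$, use the cells of Lemma~\ref{lem:offset}. If $n<50$, use those of Lemma~\ref{lem:equal}, whose plan costs less than $n\log 1.98<0.6876\,n$. In both cases Lemma~\ref{lem:ratio} gives a ratio whose logarithm is at most
\begin{equation*}
0.6876+2\epsilon-2\log(1-\epsilon)<0.6881<\log 1.99 \;. \qedhere
\end{equation*}
\end{proof}

\section{Indivisible Items on a Path}

Now let the resource be a row of indivisible items. Each player has an additive valuation, given by a nonnegative rational value for each item, and must receive a block of consecutive items. Nash welfare and $\OPT$ are defined as before. Items cannot be cut, so we can no longer prescribe the demand of a cell exactly, and two players may be unable to share one. We therefore use more cells, and leave some of them unmatched.

\begin{theorem}\label{thm:path}
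For indivisible items on a path, a contiguous allocation that is a $3$-approximation for Nash welfare can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
Use the same linear program, with items in place of grid segments and blocks in place of intervals. If it is infeasible then $\OPT=0$, and any allocation will do. Otherwise take $\epsilon=\frac{1}{3n}$ and compute a feasible $x$ with $L(x)\geq n\log\OPT-\epsilon n$. Define $\nu_t$ and $\mu$ as before. Every item $e$ satisfies
\begin{equation*}
\mu(\{e\})\leq\sum_{t:\,e\in I_t}x_t\leq 1 \;.
\end{equation*}

Go from left to right, and repeatedly form a cell from the longest block of remaining items with demand at most $1$. Any two consecutive cells have total demand greater than $1$. The whole path has demand $n$, so there are at most $2n-1$ cells, and at most $2n-2$ boundaries between them.

Let $j_t$ be the number of boundaries that separate two items of $I_t$. All the claims separated by one boundary contain the item to its right, so they have total weight at most $1$. Thus $\sum_t x_tj_t\leq2n-2$. The plan $p_{tk}=s_{tk}$ has all loads at most $1$, and as in Lemma~\ref{lem:equal},
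\begin{equation*}
\cost(p)\leq\sum_t x_t\log(1+j_t)\leq n\log\Big(3-\frac2n\Big) \;.
\end{equation*}

This plan uses no second seats. We may therefore run the matching of Lemma~\ref{lem:match} with first seats only, and give each player a whole cell. Each run of unmatched cells is attached to a neighboring block. The ratio is at most
\begin{equation*}
\Big(3-\frac2n\Big)e^{2\epsilon}=3\Big(1-\frac{2}{3n}\Big)e^{2/(3n)}\leq3 \;. \qedhere
\end{equation*}
\end{proof}

\section{Discussion and Open Problems}

We have lowered the approximation ratio for Nash welfare with connected pieces from $3+o(1)$ to $1.99$. All our guarantees are proved against the value of one linear program, so they also bound its integrality gap on the discretized instance.

The exact threshold remains open. It lies between the constant given by the APX-hardness result of~\cite{ABKR19} and $1.99$. We chose our constants to keep the proof short, and see no reason to think that $1.99$ is the limit of the method. In particular, Lemma~\ref{lem:charge} allows a claim to have the worst possible shares at every offset, although one fixed valuation determines them all. Finding the integrality gap of the program would be a natural next step. For items on a path, we do not know whether the factor $2$ can be reached.

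Our analysis uses the fact that all players count equally in the objective. A few claims may be cut many times, and their loss is averaged with that of the others. If the players have unequal entitlements, those few claims may be the important ones, and a different way of placing the cuts seems to be needed.

Finally, our algorithms do not try to control envy. The best known polynomial-time bound on the envy ratio is essentially $2$~\cite{ABKR19,BK23}. It would be interesting to know whether that bound can be achieved together with a Nash welfare ratio below $2$.

\end{document}
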